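\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}

\title[Logarithmic ground states: a short proof]{A short proof of the existence of ground states for logarithmic Schr\"odinger equations with partial confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

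\begin{abstract}
Li, Mederski and Zeng recently proved that the logarithmic Schr\"odinger equation with a potential that is quadratic in some variables and periodic in the others has a positive ground state, and that no ground state changes sign. We give a short elementary proof of their theorem. One estimate, applied on the whole space and on a well-chosen unit cube, gives a minimizing sequence with a nonzero weak limit. Adding a test function to the sequence then shows that this limit solves the equation. No nonsmooth critical point theory, Orlicz space, profile decomposition, Brezis--Lieb lemma or logarithmic Sobolev inequality is used. We also deduce their sharp anisotropic logarithmic Sobolev inequality, with its equality cases, without assuming the Euclidean one.
\end{abstract}

\maketitle

\section{Introduction}

A wave that is trapped in some directions and moves in a periodic lattice in the others can drift to infinity at no cost in energy. If its self-interaction is logarithmic, as in the model of Bia{\l}ynicki-Birula and Mycielski \cite{BBM}, the energy is moreover infinite at some points of the natural Hilbert space. The purpose of this paper is to show that a single local argument deals with both obstacles.

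Let $N\geq2$ and $0\leq d\leq N$. We consider real solutions of
\begin{equation}\label{problem}
-\Delta u+\bigl(W(y)+V(z)\bigr)u=u\log u^2,
\qquad x=(y,z)\in\R^d\times\R^{N-d},
\end{equation}
where $W(y)=\sum_{i=1}^d\lambda_iy_i^2$ and $V$ is periodic. It is understood that $W\equiv0$ if $d=0$ and $V\equiv0$ if $d=N$. A rotation brings any positive semidefinite quadratic form of rank $d$ to the form $W$. Multiplying $u$ by $e^{c/2}$ replaces $V$ by $V+c$, so the assumption $V\geq0$ below is only a normalization. A \emph{ground state} is a solution that minimizes
\[
\cI(u)=\frac12\irn\bigl(|\nabla u|^2+(W+V+1)u^2-u^2\log u^2\bigr)\,dx
\]
among all nonzero solutions for which $\cI$ is finite.

Two main approaches to equations of this kind are available. The first, due to Cazenave \cite{Cazenave}, makes $\cI$ smooth by passing to an Orlicz space. A concise version for constant potentials is given by Ardila \cite{Ardila}, who minimizes the mass on the Nehari set. He uses the logarithmic Sobolev inequality for boundedness, Lions' lemma against vanishing, a Brezis--Lieb lemma for $u^2\log u^2$ against splitting, and a Lagrange multiplier to obtain the equation. Full isotropic confinement is treated by Ardila, Cely and Squassina \cite{ACS}. The second approach stays in a Hilbert space and uses nonsmooth critical point theory; see d'Avenia, Montefusco and Squassina \cite{DMS} and, for periodic potentials, Squassina and Szulkin \cite{SS}. We also mention Shuai \cite{Shuai}, who combines constrained minimization with directional derivatives.

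The following result for general $d$ is due to Li, Mederski and Zeng \cite[Theorem~1.1]{LMZ}.

\begin{theorem}\label{existence}
Let $N\geq2$, $0\leq d\leq N$ and $\lambda_1,\ldots,\lambda_d>0$, and let $V:\R^{N-d}\to[0,\infty)$ be continuous and $\Z^{N-d}$-periodic. Then there is a positive ground state $u\in H^1(\RN)$ of \eqref{problem}. Every ground state is either positive everywhere or negative everywhere.
\end{theorem}

The proof in \cite{LMZ}, the only one we know in this generality, follows the second approach. A minimizer on the Nehari set is found by a profile decomposition, and an abstract theorem on convex lower semicontinuous functionals then shows that it is a critical point.

We reverse the order of these two steps. Let $M$ be the infimum of the mass $\|u\|_2^2$ on the Nehari set $\cN$, and let $u$ be a weak limit of a minimizing sequence $(u_n)$. We first prove that $u$ solves \eqref{problem}. For this we compare $u_n$ with $u_n+t\varphi$, where $\varphi\in\cC_0^\infty(\RN)$. The difference of their energies is an integral over a fixed ball, so it converges by Rellich's theorem, and the limit is differentiable in $t$. Now every nonzero solution lies in $\cN$, and mass cannot increase in a weak limit. Hence $u$ is a minimizer as soon as $u\neq0$, and the remainder $u_n-u$ never has to be examined. To get $u\neq0$, we note that the Nehari identity holds as an inequality on at least one unit cube. Such a cube carries a definite amount of mass and cannot lie far out in the trap.

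The idea of perturbing the minimizing sequence itself by a compactly supported function is taken from the work of Brezis and Lieb on vector field equations \cite{BL}, where the constraint is restored by a dilation. Here it is restored by a change of amplitude. Selecting a good cube is a classical device as well; see \cite{Lieb,BL,Lions}. Our contribution is the observation that these two devices suffice for \eqref{problem}, and that the first one disposes of the nonsmoothness together with the splitting.

Theorem~\ref{existence} also gives quick access to the sharp inequality of \cite{LMZ}. For $1\leq i\leq d$ let $\beta_i>1$ be the positive root of $\beta^2-\beta=\lambda_i$, and put $\beta_i=1$ for $d<i\leq N$. With $T=\sum_{i=1}^N\beta_i$ and $\eta\in\R^{N-d}$, define
\[
U_\eta(y,z)=\exp\Bigl(\frac{T-\sum_{i=1}^d\beta_iy_i^2-|z-\eta|^2}{2}\Bigr),
\qquad
M_*=\|U_\eta\|_2^2=\frac{\pi^{N/2}e^{T}}{\sqrt{\beta_1\cdots\beta_N}}.
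\]

\begin{theorem}[Sharp anisotropic logarithmic Sobolev inequality]\label{sharp}
Let $V\equiv0$ in Theorem~\ref{existence}.
\begin{enumerate}[label={\rm(\roman*)}]
\item The positive weak solutions of \eqref{problem} are exactly the functions $U_\eta$, and the ground states are exactly the functions $\pm U_\eta$.
\item If $0\neq v\in H^1(\RN)$ and $\irn Wv^2\,dx<\infty$, then
\[
\irn v^2\log v^2\,dx\leq\irn\bigl(|\nabla v|^2+Wv^2\bigr)\,dx+\|v\|_2^2\log\frac{\|v\|_2^2}{M_*},
\]
with equality precisely when $v$ is a multiple of some $U_\eta$.
\end{enumerate}
\end{theorem}

Part (ii) and the description of the ground states are proved in \cite[Theorems~1.2 and~1.5, Corollary~1.3]{LMZ} from the sharp Euclidean inequality and its equality cases \cite{Gross,Carlen}. Here the latter come out as the case $d=0$. Part (i) covers all positive solutions, whatever their energy. In the unconfined variables, our proof of (i) is the argument used by Ji, Shuai and Yang \cite{JSY} for the equation without potential on cylinders. We only add that it extends to the confined variables.

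Section~\ref{setting} fixes the notation, and Section~\ref{ground} proves Theorem~\ref{existence}. Theorem~\ref{sharp} is deduced in Section~\ref{inequality}, and Section~\ref{final} records two by-products.

\section{Functional setting}\label{setting}

This section introduces the Nehari set and checks that it contains all nonzero solutions. Put $P=W+V$ and
\[
X=\Bigl\{u\in H^1(\RN):\irn Wu^2\,dx<\infty\Bigr\},\qquad
q(u,v)=\irn(\nabla u\cdot\nabla v+Puv)\,dx.
\]
Then $X$ is a Hilbert space with $\|u\|_X^2=q(u,u)+\|u\|_2^2$. We fix the subcritical exponent $p=2+2/N$. The function $F(s)=s^2\log s^2$, with $F(0)=0$, belongs to $\cC^1(\R)$, has derivative $F'(s)=2s\log s^2+2s$, and satisfies
\begin{equation}\label{growth}
F(s)+s^2\leq C|s|^p,\qquad |F(s)|+|F'(s)|^2\leq C(1+|s|^p).
\end{equation}
In particular $F(u)^+\in L^1(\RN)$ for $u\in X$. Thus
\[
\cJ(u)=q(u,u)-\irn F(u)\,dx\in(-\infty,+\infty]
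\]
is well defined, it is finite exactly when $F(u)\in L^1(\RN)$, and $2\cI(u)=\cJ(u)+\|u\|_2^2$. Set
\[
\cN=\{u\in X\setminus\{0\}:\cJ(u)=0\},\qquad M=\inf_{u\in\cN}\|u\|_2^2 .
\]
If $v\in X\setminus\{0\}$ and $\cJ(v)<\infty$, then $\cJ(tv)=t^2\bigl(\cJ(v)-\|v\|_2^2\log t^2\bigr)$ for $t>0$. Therefore
\begin{equation}\label{projection}
t_vv\in\cN,\qquad\text{where }t_v=\exp\frac{\cJ(v)}{2\|v\|_2^2}.
\end{equation}
In particular $\cN\neq\emptyset$.

\begin{definition}[Weak solution]
As in \cite{LMZ}, a \emph{weak solution} of \eqref{problem} is a function $u\in X$ such that $F(u)\in L^1(\RN)$ and
\begin{equation}\label{weak}
q(u,\varphi)=\irn u\varphi\log u^2\,dx\qquad\text{for all }\varphi\in\cC_0^\infty(\RN).
\end{equation}
\end{definition}

We write $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth, radially nonincreasing, equal to $1$ on $B_1(0)$ and equal to $0$ outside $B_2(0)$.

\begin{lemma}\label{nehari}
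If $u\in X\setminus\{0\}$ satisfies \eqref{weak}, then $u\in\cN$. In particular $F(u)\in L^1(\RN)$, so $u$ is a weak solution.
\end{lemma}

\begin{proof}
By \eqref{growth}, $u\log u^2\in L^2_\loc(\RN)$. Hence \eqref{weak} extends by mollification to all compactly supported $\varphi\in H^1(\RN)$, and $q(u,\chi_Ru)=\irn\chi_RF(u)\,dx$. Let $R\to\infty$. The left side tends to $q(u,u)$. The right side tends to $\irn F(u)\,dx$, by monotone convergence applied to $F(u)^+\in L^1(\RN)$ and to $F(u)^-$. Thus $\cJ(u)=0$.
\end{proof}

\section{Ground state}\label{ground}

Theorem~\ref{existence} follows from three lemmas. The first prevents vanishing, the second gives the equation, and the third gives strict positivity. By a \emph{cube} we mean a set $j+(0,1)^N$ with $j\in\Z^N$. If $\Omega$ is a cube or $\Omega=\RN$, the Gagliardo--Nirenberg inequality \cite{Nirenberg} for our exponent $p$ reads
\begin{equation}\label{GN}
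\int_\Omega|u|^p\,dx\leq C(N)\,\|u\|_{H^1(\Omega)}\|u\|_{L^2(\Omega)}^{1+2/N},\qquad u\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{cube}
There is $C_0=C_0(N)$ such that for every $u\in\cN$ and some cube $Q$, depending on $u$,
\[
\|u\|_X\leq C_0\|u\|_2^{1+2/N}
\qquad\text{and}\qquad
\bigl(1+\inf_QW\bigr)^{1/2}\leq C_0\|u\|_{L^2(Q)}^{2/N}.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be a cube or $\RN$. Define $\cJ_\Omega(u)$ and $\|u\|_\Omega$ like $\cJ(u)$ and $\|u\|_X$, with all integrals taken over $\Omega$. If $\cJ_\Omega(u)\leq0$, then \eqref{growth} and \eqref{GN} give
\begin{equation}\label{local}
\|u\|_\Omega^2\leq\int_\Omega\bigl(F(u)+u^2\bigr)\,dx\leq C_0\|u\|_\Omega\|u\|_{L^2(\Omega)}^{1+2/N}.
\end{equation}
The choice $\Omega=\RN$ proves the first inequality. Next, the sum of $\cJ_Q(u)$ over the cubes with $\|u\|_{L^2(Q)}>0$ equals $\cJ(u)=0$. So $\cJ_Q(u)\leq0$ for one of them. The second inequality follows from \eqref{local} on this cube, because $\|u\|_Q\geq(1+\inf_QW)^{1/2}\|u\|_{L^2(Q)}$.
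\end{proof}

In particular $M\geq C_0^{-N}>0$. By \eqref{projection} we have $t_v^2\|v\|_2^2\geq M$ whenever $v\neq0$ and $\cJ(v)<\infty$. Taking logarithms, we obtain
\begin{equation}\label{key}
\cJ(v)+\|v\|_2^2\log\frac{\|v\|_2^2}{M}\geq0\qquad\text{for all }v\in X\setminus\{0\},
\end{equation}
the case $\cJ(v)=+\infty$ being trivial.

\begin{lemma}\label{limit}
If $u_n\in\cN$, $\|u_n\|_2^2\to M$ and $u_n\rightharpoonup u$ in $X$, then $u$ satisfies \eqref{weak}.
\end{lemma}

\begin{proof}
Let $\varphi\in\cC_0^\infty(\RN)$ be supported in a ball $B$, and let $t\in\R$. Since $\cJ(u_n)=0$,
\[
\cJ(u_n+t\varphi)=2t\,q(u_n,\varphi)+t^2q(\varphi,\varphi)-\int_B\bigl(F(u_n+t\varphi)-F(u_n)\bigr)\,dx .
\]
By Rellich's theorem $u_n\to u$ in $L^p(B)$, and by \eqref{growth} the map $v\mapsto\int_BF(v)\,dx$ is continuous on $L^p(B)$. Moreover,
\[
\|u_n+t\varphi\|_2^2\to m(t):=M+2t\irn u\varphi\,dx+t^2\|\varphi\|_2^2,
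\]
which is positive for small $|t|$. For such $t$, take $v=u_n+t\varphi$ in \eqref{key} and let $n\to\infty$. This gives $f(t)\geq0$, where
\[
f(t)=2t\,q(u,\varphi)+t^2q(\varphi,\varphi)-\int_B\bigl(F(u+t\varphi)-F(u)\bigr)\,dx+m(t)\log\frac{m(t)}{M}.
\]
We have $f(0)=0$, and \eqref{growth} allows differentiation under the integral sign. Hence
\[
0=f'(0)=2q(u,\varphi)-\irn F'(u)\varphi\,dx+2\irn u\varphi\,dx .
\]
As $F'(u)=2u\log u^2+2u$, this is \eqref{weak}.
\end{proof}

The last lemma is standard. Its second assertion is a case of V\'azquez's strong maximum principle \cite{Vazquez}. We include a direct proof by a Gaussian barrier, in the manner of Hopf.

\begin{lemma}\label{positive}
Every weak solution $w$ of \eqref{problem} is continuous. If $w\geq0$ and $w\not\equiv0$, then $w>0$ on $\RN$.
\end{lemma}

\begin{proof}
Suppose that $w\in L^r_\loc$ with $2\leq r<\infty$. For every $s\in(1,r)$ we then have $\Delta w=w(P-\log w^2)\in L^s_\loc$, and so $w\in W^{2,s}_\loc$ by interior $L^s$ regularity for the Laplacian \cite[Chapter~9]{GT}. By Sobolev embedding, $w$ is continuous if $r>N/2$, and otherwise $w\in L^{\tilde r}_\loc$ with $1/\tilde r=1/r-1/N$. Starting from $r=2$, we find after finitely many steps that $w$ is continuous. By the equation, so is $\Delta w$.

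Now let $w\geq0$, $w\not\equiv0$, and suppose that $w(b)=0$. Choose a ball $B_\rho(a)$ and $\delta\in(0,1/e)$ such that $w>\delta$ on $B_\rho(a)$. For $k>0$ put
\[
g(x)=\delta e^{-k|x-a|^2},\qquad R=|b-a|,\qquad K=\max_{\overline{B_R(a)}}P\geq0 .
\]
The function $w-g$ is positive on $B_\rho(a)$, equals $-g(b)$ at $b$, and exceeds $-g(b)$ when $|x-a|>R$. It therefore attains a negative global minimum at a point $x_k$ with $\rho\leq|x_k-a|\leq R$. At this point $0\leq w<g<1/e$. Since $s\mapsto s(K-\log s^2)$ is increasing on $[0,1/e]$, we have at $x_k$
\[
\Delta(w-g)\leq g(K-\log g^2)-\Delta g
\leq g\bigl(K-2\log\delta+2kR^2+2Nk-4k^2\rho^2\bigr).
\]
Fix $k$ so large that the right side is negative. By continuity, $\Delta(w-g)<0$ on a ball centered at $x_k$. The mean value of $w-g$ over this ball is then smaller than its value at $x_k$, which contradicts minimality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{existence}}]
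Take $u_n\in\cN$ with $\|u_n\|_2^2\to M$. By Lemma~\ref{cube}, $(u_n)$ is bounded in $X$, and there are cubes $Q_n=(j_n,k_n)+(0,1)^N$, with $(j_n,k_n)\in\Z^d\times\Z^{N-d}$, such that
\[
\|u_n\|_{L^2(Q_n)}^2\geq C_0^{-N},\qquad \sup_n\,\inf_{Q_n}W<\infty .
\]
Since all $\lambda_i$ are positive, $(j_n)$ is bounded. Since $V$ is periodic, we may replace $u_n$ by $u_n(y,z+k_n)$ and assume that $k_n=0$. Along a subsequence, $Q_n$ is then a fixed cube and $u_n\rightharpoonup u$ in $X$. Rellich's theorem on this cube shows that $u\neq0$.

By Lemmas~\ref{limit} and~\ref{nehari}, $u$ is a weak solution and $u\in\cN$. Hence
\[
M\leq\|u\|_2^2\leq\liminf_{n\to\infty}\|u_n\|_2^2=M .
\]
All nonzero weak solutions lie in $\cN$, where $\cI=\frac12\|\cdot\|_2^2\geq M/2$. So $u$ is a ground state, with energy $M/2$.

By Lemma~\ref{limit} for a constant sequence, every element of $\cN$ of mass $M$ is a weak solution. Consequently,
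\begin{equation}\label{characterization}
v\text{ is a ground state}\iff v\in\cN\ \text{ and }\ \|v\|_2^2=M .
\end{equation}
The condition on the right is preserved when $v$ is replaced by $|v|$. Thus, for any ground state $v$, the function $|v|$ is a ground state too, and it is positive by Lemma~\ref{positive}. Being continuous and nowhere zero, $v$ has constant sign.
\end{proof}

\section{Sharp anisotropic logarithmic Sobolev inequality}\label{inequality}

Inequality \eqref{key} is already a sharp logarithmic Sobolev inequality. Equality in it means that $\cJ(v)<\infty$ and $\|t_vv\|_2^2=M$. By \eqref{characterization}, this happens exactly when $v$ is a multiple of a ground state. It remains to identify the ground states for $V\equiv0$. The cutoff argument below goes back to Berestycki, Caffarelli and Nirenberg \cite{BCN}.

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Substitution shows that $cU_\eta$, with $c>0$, solves \eqref{problem} if and only if $c=1$. Conversely, let $u$ be a positive weak solution. It is continuous by Lemma~\ref{positive}, hence smooth by elliptic regularity, and $\phi=\log u$ satisfies
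\[
\Delta\phi+|\nabla\phi|^2+2\phi=W=\sum_{i=1}^N\beta_i(\beta_i-1)x_i^2 .
\]
Fix $i\in\{1,\ldots,N\}$ and put $h=\partial_i\phi+\beta_ix_i$. Differentiating the equation with respect to $x_i$, we get
\begin{align*}
u^{-2}\operatorname{div}(u^2\nabla h)&=\Delta h+2\nabla\phi\cdot\nabla h\\
&=2\beta_i(\beta_i-1)x_i-2\partial_i\phi+2\beta_i\partial_i\phi=2(\beta_i-1)h .
\end{align*}
Multiplying by $u^2\chi_R^2h$ and integrating by parts yields
\[
\irn u^2\bigl(|\nabla(\chi_Rh)|^2+2(\beta_i-1)\chi_R^2h^2\bigr)\,dx
=\irn(\partial_iu+\beta_ix_iu)^2|\nabla\chi_R|^2\,dx .
\]
Here $|\nabla\chi_R|\leq C/R$, and $\nabla\chi_R$ vanishes unless $R\leq|x|\leq2R$. For $R\geq1$ the right side is thus at most $C\int_{|x|\geq R}(|\nabla u|^2+u^2)\,dx$, which tends to $0$ as $R\to\infty$. Therefore $h$ is constant, and $h=0$ if $i\leq d$, since then $\beta_i>1$. Integrating these $N$ identities gives $u=cU_\eta$ for some $c>0$ and $\eta\in\R^{N-d}$, and hence $u=U_\eta$.

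By Theorem~\ref{existence}, ground states exist, and each is now of the form $\pm U_\eta$. All these functions are solutions of mass $M_*$. So all of them are ground states, and $M=M_*$. This proves (i). Part (ii) is \eqref{key} together with its equality cases.
\end{proof}

\begin{remark}\label{constant}
For $V\equiv V_0\in\R$, multiplication by $e^{V_0/2}$ maps the solutions for $V\equiv0$ onto those for $V_0$ and multiplies their energies by $e^{V_0}$. The ground states are therefore $\pm e^{V_0/2}U_\eta$, as in \cite[Theorem~1.5]{LMZ}.
\end{remark}

\section{Final remarks}\label{final}

\noindent\textbf{Normalized ground states.}
Let $V$ be as in Theorem~\ref{existence} and let $\rho>0$. By \eqref{key} and its equality cases,
\[
\min\bigl\{\cI(v):v\in X,\ \|v\|_2^2=\rho\bigr\}=\frac\rho2\Bigl(1-\log\frac\rho M\Bigr),
\]
and the minimizers are the functions $v=\sqrt{\rho/M}\,u$ with $u$ a ground state. They solve $-\Delta v+Pv+\omega v=v\log v^2$ with $\omega=\log(\rho/M)$. Adding a constant $V_0\in\R$ to $V$ leaves the minimizers unchanged, adds $\rho V_0/2$ to the minimum and subtracts $V_0$ from $\omega$. Starting from $V\equiv0$, where $M=M_*$, we recover \cite[Theorem~1.6]{LMZ}.

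\medskip
\noindent\textbf{Compactness of minimizing sequences.}
The proof in \cite{LMZ} also shows that minimizing sequences are relatively compact in $X$ up to integer translations in $z$. We did not need this fact, but it follows afterwards. In the proof of Theorem~\ref{existence} we found that $\|u_n\|_2\to\|u\|_2$. Hence $u_n\to u$ in $L^2(\RN)$, in $L^p(\RN)$ by \eqref{GN}, and almost everywhere along a subsequence. Fatou's lemma for $C|u_n|^p-F(u_n)\geq0$ now gives
\[
\limsup_{n\to\infty}q(u_n,u_n)=\limsup_{n\to\infty}\irn F(u_n)\,dx\leq\irn F(u)\,dx=q(u,u),
\]
and so $u_n\to u$ in $X$.

\end{document}
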